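# Tadpole cancellation in Type IIA orientifolds on general toroidal orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Ramond-Ramond tadpoles of a Type IIA orientifold on a toroidal orbifold can be cancelled by D6-branes parallel to the O6-planes, in the number given by the Lefschetz fixed point theorem. The lattice, the point group, the roto-translations and the anti-holomorphic action are arbitrary. The O6-planes are ordinary, and there is no $B$-field or discrete torsion. We express the twisted tadpoles as one-cycles on the fixed tori and solve the resulting conditions. A supersymmetric solution exists for every Abelian point group. It also exists for every non-Abelian one, except for $A_4$, $S_4$, $\Delta(48)$ and $\Delta(96)$ on seven families of lattices with involution, where we show that there is none.

## 1 Introduction

Supersymmetric Type IIA orientifolds with D6-branes have mostly been constructed one orbifold at a time. The first models used factorizable tori [1, 2]. Later work treated non-factorizable $\mathbb Z_N$ [3, 4] and $\mathbb Z_2\times\mathbb Z_2$ [5] orbifolds, shift orbifolds [6], and factorizable $\mathbb Z_2\times\mathbb Z_{2M}$ orbifolds [7]. On a smooth Calabi-Yau space the Ramond-Ramond (RR) tadpole condition is a relation among three-cycles [8]. At an orbifold point one must also find Chan-Paton matrices that satisfy the twisted conditions, and in Type IIB this is sometimes impossible [9].

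Kimura, Ohta and Takahashi [10] showed that on any six-torus an involution $\mathcal R$ requires $4N(\mathcal R)$ parallel D6-branes, where $N(\mathcal R)$ is the number of O6-planes given by the Lefschetz fixed point theorem. For orbifolds they obtained this as a necessary condition. They expected it to be sufficient, and checked this for $\mathbb Z_4\times\mathbb Z_2$ and $\mathbb Z_2\times\mathbb Z_2$ models on the $D_6$ root lattice.

In their models every anti-holomorphic element is an involution, so the crosscaps carry no twisted charge. This cannot hold for a non-Abelian point group. It also fails for Abelian groups when $\mathcal R$ does not invert the twists. Of the 469 toroidal orbifolds with $SU(3)$ holonomy, 331 are non-Abelian [11, 12].

Here we settle the question of sufficiency for all toroidal orbifolds. As in [10], the O6-planes are ordinary, and there is no $B$-field or discrete torsion. We use two definitions.

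- A *Lefschetz solution* is a tadpole-free configuration consisting of $4N(\mathcal R)$ D6-branes parallel to the O6-planes of each involution $\mathcal R$. Positions and Wilson lines are free.
- A *tetrahedral point* is a point fixed by an involution $\mathcal R$ and by a subgroup $A\cong A_4$ of the orbifold group that commutes with $\mathcal R$.

**Main result.** *A Lefschetz solution fails to exist if and only if all of the following hold:*

1. *There is a tetrahedral point whose involution has $N(\mathcal R)\le2$.*
2. *The lattice is invariant under the octahedral group that contains $A$ and commutes with $\mathcal R$.*
3. *The point group is $A_4$, $S_4$, $\Delta(48)$ or $\Delta(96)$.*

The expectation of [10] is therefore correct for all $\mathbb Z_N$ and $\mathbb Z_N\times\mathbb Z_M$ orbifolds, but false in general. Whenever a solution exists we give its Chan-Paton representation.

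Our local amplitudes are of the kind computed for cyclic singularities in [13]. The spinorial nature of Chan-Paton factors is known from [14]. General frameworks for orientifold charges and Chan-Paton structures are given in [15], and twisted crosscap charges of Landau-Ginzburg orbifolds in [16]. Our contribution is the global condition (2.5) for arbitrary toroidal orbifolds and its solution.

Section 2 derives the tadpole conditions. Section 3 solves them and gives examples, including a model that has no supersymmetric solution even with D6-branes at angles. Section 4 concludes. The appendices contain the lattice classification, a representation of cubic space groups, and the one-loop amplitudes.

## 2 Orientifold on a general toroidal orbifold

### 2.1 O-planes and Chan-Paton factors

Let $\hat G=G\cup G_-$ be a finite group of affine isometries of $T^6=\mathbb C^3/\Lambda$. The linear parts are $z\mapsto Uz$ for $G$ and $z\mapsto U\bar z$ for $G_-$, with $U\in SU(3)$. We divide Type IIA theory by $G\cup\Omega G_-$, where $\Omega$ includes $(-1)^{F_L}$. Pure translations are absorbed into $\Lambda$, so an element is determined by its linear part. The space groups of $G$ and $\hat G$ are $S$ and $\hat S$.

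Flat supersymmetric D6-branes lie on planes calibrated by $\mathrm{Re}\,dz_1\wedge dz_2\wedge dz_3$. The group $SU(3)$ acts simply transitively on the oriented orthonormal frames of such planes. Each calibrated plane $L$ is the fixed set of a unique anti-holomorphic reflection $\mathcal R_L$.

If an involution $\mathcal R\in G_-$ has fixed points, they form

$$N(\mathcal R)=\big|\Lambda_-/(1-\mathcal R)\Lambda\big|\in\{1,2,4,8\},\qquad \Lambda_\pm=\{\lambda\in\Lambda:\mathcal R\lambda=\pm\lambda\},\tag{2.1}$$

parallel O6-planes. Otherwise we set $N(\mathcal R)=0$. We count branes on $T^6$, including all images. For stacks of $N_a$ branes on tori $L_a$, the untwisted condition is [8, 10]

$$\sum_aN_a[L_a]=4\sum_{\mathcal R}[\mathrm{Fix}\,\mathcal R].\tag{2.2}$$

The precise meaning of our assumptions is that $\hat S$ acts on strings by restriction from the continuous symmetry $\mathbb C^3\rtimes(SU(3)\rtimes\mathbb Z_2)$ of flat space, with O6-planes of negative charge. This fixes the phases in the Chan-Paton algebra, as follows.

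Combine each matrix $\gamma_{\Omega\sigma}$ with complex conjugation into an antiunitary operator $\gamma(\sigma)$. The continuous stabilizer of a plane $L$ is $(\mathbb R^3\rtimes SO(3))\times\langle\mathcal R_L\rangle$, and its projective representations are distinguished by two signs. The ordinary O6-plane has $\gamma(\mathcal R_L)^2=+1$. Rotations act through $Spin(3)$ with $\gamma(-1)=-1$ [14], as we confirm below. For $\mathbb Z_2$ and $\mathbb Z_2\times\mathbb Z_2$ this gives the familiar matrices of [17].

We identify $Spin(3)$ with the unit quaternions and denote spin lifts by a tilde. If $L$ is an O6-plane, its stabilizer in $\hat S$ is $S_L\times\langle\mathcal R_L\rangle$, where $S_L\subset S$ is an orientation-preserving three-dimensional space group. A stack on $L$ is then a *real* representation of $\tilde S_L$ with $\gamma(-1)=-1$.

### 2.2 Twisted RR tadpoles and fixed circles

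We regard the model as a quotient of flat space by $\hat S$. The tree-channel source in the sector twisted by $s\in S$ is a sum of two kinds of states: the boundary states of the $s$-invariant stacks, and the crosscap states of all $\Omega\sigma$ with $\sigma^2=s$. Each term is a flat-space state, so the lattice enters only through the range of the sum. Massless states occur only when $s$ has a fixed point.

**D-branes.** Let such an $s\ne1$ preserve $L$. It rotates $L$ about a line $C$, and its fixed set $\Sigma$ is the complex line containing $C$. The RR ground states of this sector transform as the constant forms on $\Sigma$. The boundary state factorizes into a brane along $C\subset\Sigma$ and a twisted state in the normal $\mathbb C^2$.

Write a lift of the rotation as $\tilde s=\cos\phi+n\sin\phi$, with $0<\phi<\pi$ and $n$ a unit vector along $C$. Orient $C$ by $n$. The coupling to a one-form $\xi$ is then

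$$c_s\,\mathrm{tr}\,\gamma(\tilde s)\int_C\xi .\tag{2.3}$$

The constant $c_s$ is non-zero by appendix C, and it does not depend on $L$. Indeed, for given $\phi$, the matrix of $s$ is the same in every oriented frame of an invariant plane whose third vector is $n$. The element of $SU(3)$ relating two such frames therefore commutes with $s$ and carries one coupling to the other.

The other lift $-\tilde s$ reverses both $n$ and the trace, so (2.3) is unambiguous. For a half-turn the two lifts are exchanged by a rotation of $L$. Covariance of (2.3) then requires $\gamma(-1)=-1$, as stated above.

**Crosscaps.** Let $\sigma\in\hat S\setminus S$ fix a point, which we take as the origin. Its real determinant is $-1$, so it fixes a unit vector $n$. On the $\mathbb C^2$ orthogonal to $n$, the contraction of the calibration with $n$ is the Kähler form of a complex structure $J$ that anticommutes with $i$. A plane $\mathbb Rn\oplus W$ is calibrated exactly when $W$ is a $J$-complex line.

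Since $\sigma$ is unitary for $J$, it has an eigenline $W$ with some eigenvalue $e^{J\alpha}$. By antilinearity its eigenvalue on $iW$ is $e^{J(\pi-\alpha)}$. Hence

$$\sigma=\mathcal R_Lh,\qquad L=\mathbb Rn\oplus W,\qquad \sigma^2=h^2,\tag{2.4}$$

where $h\in SU(3)$ rotates $L$ by $\alpha$ about $n$. Neither factor need belong to $\hat S$.

If $\sin\alpha=0$, then $\sigma$ is a reflection. Otherwise it fixes only the line $\mathbb Rn$. Reversing $n$ reverses $J$, so exactly one choice of $n$ has $\sin\alpha>0$, and this choice is the same for both eigenlines. We orient $\mathrm{Fix}\,\sigma$ by it.

Appendix C computes the three one-loop amplitudes for this crosscap and a stack on $L$. For every $0<\alpha<\pi$, their divergence is proportional to $|\mathrm{tr}\,\gamma(\tilde h^2)-4|^2$. The crosscap therefore couples as $-4c_s\int_{\mathrm{Fix}\,\sigma}\xi$.

**The condition.** Neither kind of source appears in a sector with an isolated fixed point. For each $g\in G$ and each two-torus $\Sigma$ in $\mathrm{Fix}\,g$, the source at zero momentum along $\Sigma$ vanishes if and only if

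$$\boxed{\ \sum_{a:\,gL_a=L_a}\ \sum_{C\subset L_a\cap\Sigma}\mathrm{tr}\,\gamma_a(\tilde g)\,[C]=4\sum_{\sigma\in G_-,\ \sigma^2=g}[\mathrm{Fix}\,\sigma\cap\Sigma]\quad\text{in }H_1(\Sigma,\mathbb C).\ }\tag{2.5}$$

Here $\tilde g$ is a spin lift of a space-group element over $g$ that fixes a lift of the circle $C$.

The total source is already invariant under the orientifold group, so the projection onto invariant states removes nothing. Equations (2.2) and (2.5) are thus the complete RR tadpole conditions. For calibrated branes, supersymmetry then cancels the NSNS tadpoles as well.

### 2.3 Even and odd fixed tori

Let $\Gamma\subset SU(2)$ be the subgroup of $G$ that fixes $\Sigma$ pointwise. Its elements preserve a rank-four lattice and have eigenvalues $\lambda,\lambda,\bar\lambda,\bar\lambda$ on it. Their orders are therefore $1,2,3,4$ or $6$. Hence either $\Gamma$ contains $\epsilon=-1$, or $\Gamma=\mathbb Z_3$. We call $\Sigma$ even in the first case and odd in the second.

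**Even tori.** If $\sigma$ contributes to (2.5), so does $\sigma\epsilon$. It has the same fixed circles on $\Sigma$, but $\alpha$ is shifted by $\pi$ and the orientation is reversed. The right side of (2.5) therefore vanishes.

The O6-planes also come in pairs. Let $L$ be a $g$-invariant O6-plane through $C$, with direction $\mathbb Rn\oplus W$. The involution $\mathcal R_L\epsilon$ fixes a second O6-plane $L'$ through $C$, with direction $\mathbb Rn\oplus iW$. The element $g$ rotates $W$ and $iW$ by opposite angles. Lifts of $g$ with equal real parts thus orient $C$ oppositely on $L$ and $L'$. Stacks on these two planes cancel each other whenever their traces on these lifts agree.

**Odd tori.** If $\sigma^2=g$, then $\mathcal R=\sigma^3$ is an involution commuting with $g$, and $\sigma=\mathcal Rg^2$. Conversely, every such involution gives a square root of $g$. In (2.4) we may take $h=g^2$, so that $\tilde h^2$ is the lift of $g$ of order three. Each circle in which a $g$-invariant O6-plane meets $\Sigma$ is therefore cancelled by trace $4$ on this lift.

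Both cases are covered by a single rule. *Four branes on every O6-plane cancel all tadpoles if*

$$\mathrm{tr}\,\gamma(\tilde s)=4\,\mathrm{Re}\,(\tilde s^{\,3})\tag{2.6}$$

*for every $s\in S_L$ that has a fixed point.*

## 3 Supersymmetric orientifold models

### 3.1 Models without tetrahedral points

We realize (2.6) on one O6-plane in each $\hat G$-orbit and transport it to the others.

Suppose that the point group of $S_L$ is cyclic or dihedral. With $\mathbf i$ along its main axis, its spin cover consists of quaternions $e^{\mathbf i\phi}$ and $e^{\mathbf i\phi}\mathbf j$. Let translations act trivially and set

$$\gamma(e^{\mathbf i\phi})=e^{3\mathbf i\phi},\qquad\gamma(e^{\mathbf i\phi}\mathbf j)=e^{3\mathbf i\phi}\mathbf j,\tag{3.1}$$

acting on $\mathbb H=\mathbb R^4$ by left multiplication. This is a real representation with $\gamma(-1)=-1$. Left multiplication by $q$ has trace $4\,\mathrm{Re}\,q$, so (2.6) holds.

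The only other possibility is that $S_L$ is cubic. In the absence of tetrahedral points it has no subgroup $A_4$, since a finite group of isometries of $L$ has a fixed point. Appendix B constructs a representation on $\mathbb H$ that satisfies (2.6) for these groups too.

Every model without tetrahedral points therefore has a Lefschetz solution. This includes all models with Abelian point group. The gauge group has one factor for each orbit of O6-planes, namely the commutant of $\gamma$ in $O(4)$. These factors are listed in Table 1.

| Non-cubic point group of $S_L$ | Cubic $S_L$ | Gauge factor |
|---|---|---|
| $1,\ \mathbb Z_3$ | $P2_13$ | $O(4)$ |
| $\mathbb Z_2,\ \mathbb Z_4,\ \mathbb Z_6,\ S_3$ | $I2_13,\ P4_132,\ P4_332$ | $U(2)$ |
| dihedral of order $4,\ 8,\ 12$ | $I4_132$ | $Sp(1)$ |

*Table 1: Gauge factors of the solution (2.6). The group $Sp(k)$ has rank $k$.*

The defining representation of each factor has even dimension. An $Sp(1)$ probe brane thus sees an even number of doublets from these stacks, and the probe constraints of [18] are satisfied.

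### 3.2 $\mathbb Z_N\times\mathbb Z_M$ examples

As a first check, the factorizable $\mathbb Z_6$ orbifold with twist $\frac16(1,1,-2)$ has two orbits of O6-planes, each with stabilizer $\mathbb Z_2$. Table 1 gives $U(2)\times U(2)$, in agreement with [1, 3].

**$\mathbb Z_4\times\mathbb Z_4$ on the $D_6$ lattice.** This orbifold is listed in [10], but no model is constructed on it. Following [10], let **C** and **D** denote $z\to\bar z$ and $z\to i\bar z$ in one plane. All sixteen elements of $G_-$ are involutions. They form four conjugacy classes, each with centralizer $\mathbb Z_2\times\mathbb Z_2$ in $G$.

The values of $N(\mathcal R)$ are $(4,1,1,1)$ for **CCC** and $(2,2,2,2)$ for **CCD**. Half-turns are traceless on $\mathbb H$, so parallel stacks may be collected at the origin. The gauge groups are then $Sp(4)\times Sp(1)^3$ and $Sp(2)^4$.

**$\mathbb Z_6\times\mathbb Z_2$ with exchanged planes.** Take two equal hexagonal tori and a third torus, with

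$$G=\{\mathrm{diag}(\lambda,\delta\bar\lambda,\delta):\lambda^6=\delta^2=1\},\qquad\mathcal R:(z_1,z_2,z_3)\mapsto(\bar z_2,\bar z_1,-\bar z_3).$$

Here $(g\mathcal R)^2=\mathrm{diag}(\delta\lambda^2,\delta\bar\lambda^2,1)$. Only two of the twelve elements of $G_-$ are involutions, and they are conjugate. We have $N(\mathcal R)=2$ for a rectangular third torus and $N(\mathcal R)=1$ for a tilted one. Each O6-plane has stabilizer $\mathbb Z_6$, so the gauge group is $U(2)^{N(\mathcal R)}$.

This model has non-zero twisted crosscap charge. It lies on the odd tori $\{(w,\bar w)\}\times T^2$, where $w\ne0$ is a fixed point of $\omega=e^{2\pi i/3}$.

**An anomaly check.** Keep only $\mathbb Z_3\subset G$, take the third torus rectangular, and T-dualize to a six-dimensional model with eight D7-branes. The untwisted closed sector gives one tensor multiplet and two hypermultiplets. Since $\Omega\mathcal R$ exchanges the two twisted sectors, these give nine of each.

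Let the eigenvalues $1,\omega,\bar\omega$ of $\gamma$ have multiplicities $n_0,n_1,n_1$, and put $\chi=\mathrm{tr}\,\gamma=n_0-n_1$. The open sector has gauge group $SO(n_0)\times U(n_1)$, with one bifundamental and one antisymmetric of $U(n_1)$. It contributes $-\chi(\chi-1)/2$ to $n_H-n_V$. The anomaly condition $n_H-n_V+29n_T=273$ becomes $\chi(\chi-1)=56$. Since $n_0+2n_1=8$, this forces $\chi=8$, which confirms the sign and the coefficient in (2.5).

### 3.3 Models with a tetrahedral point

Put the tetrahedral point at the origin. Let $V$ be the fixed plane of $\mathcal R$, write $N=N(\mathcal R)$, and let $V_4\subset A$ be the Klein four-group.

Since $A$ acts irreducibly on $\mathbb C^3$, so does $G$. There are fourteen irreducible point groups [11], listed in Table 1 of [12] as those with one untwisted Kähler modulus. Five of them contain no four-group: $T_7$, $\Delta(27)$, $\Delta(54)$, $\Sigma(36\phi)$ and $\Sigma(72\phi)$.

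The group $PSL(3,2)$ is also excluded. Its character is not real, so $\mathcal R$ induces an outer automorphism. Such an automorphism exchanges the two conjugacy classes of four-groups and cannot centralize $V_4$.

The remaining eight groups are monomial, and $V_4$ consists of the diagonal sign changes. They form two sets:

$$\text{(a) }\ \mathbb Z_3\times A_4,\ \mathbb Z_3\times S_4,\ \Delta(108),\ \Delta(216);\qquad\text{(b) }\ A_4,\ S_4,\ \Delta(48),\ \Delta(96).$$

We shall use one fact about an element $g$ of order three. The components of $\mathrm{Fix}\,g$ form a torsor under $H^1(\langle g\rangle,\Lambda)$, and the obstruction to a fixed point lies in $H^2(\langle g\rangle,\Lambda)$. Both are 3-groups, so we may replace $\Lambda$ by $\Lambda\otimes\mathbb Z[\frac12]$. The projectors of $V_4$ split this module along the coordinate axes. If $g$ permutes the axes, the module is induced and both groups vanish. Then $\mathrm{Fix}\,g$ is a single torus. By the same argument, such a $g$ fixes exactly one circle on any invariant three-torus parallel to $V$.

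#### 3.3.1 Groups containing the centre of $SU(3)$

The groups in (a) contain the scalar $\omega$. We claim that it preserves every fixed torus of every $g$ of order three. This is clear if $g$ permutes the axes.

If instead $g=\mathrm{diag}(\omega,\bar\omega,1)$, then $\omega$ acts trivially on $H^1$, while $\mathrm{diag}(-1,-1,1)$ acts as $-1$. The latter element preserves exactly one component. The scalar $\omega$ commutes with it and so preserves that component, and hence all of them.

On an odd torus both sides of (2.5) are therefore invariant under $\omega$. Its eigenvalues on $H_1(\Sigma,\mathbb C)$ are $\omega$ and $\bar\omega$, so both sides vanish.

Now put on every O6-plane the spinor representation $\gamma(\tilde s)=\tilde s$ on $\mathbb H$, with translations acting trivially. Its trace $4\,\mathrm{Re}\,\tilde s$ cancels in pairs on the even tori. This is a Lefschetz solution.

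#### 3.3.2 The remaining groups

For the groups in (b), all subgroups of order three are conjugate and are their own centralizers in $G$. Elements that fix even tori then have order two or four.

Take $g\in A$ of order three. Its centralizer in $\hat G$ is $\langle g\rangle\times\langle\mathcal R\rangle$, so $V$ is the only $g$-invariant O6 direction. For a Lefschetz solution, the condition (2.5) in this sector reduces to

$$\sum_{L_a\parallel V,\ gL_a=L_a}\mathrm{tr}\,\gamma_a(\tilde g)=4\nu,\qquad\tilde g^3=1,\tag{3.2}$$

where $\nu$ is the number of $g$-invariant O6-planes of $\mathcal R$.

These O6-planes form the group in (2.1), which is a quotient of $\Lambda_-/2\Lambda_-$. Under $g$, the latter is the sum of a trivial module and an irreducible two-dimensional module over $\mathbb F_2$. Hence

$$\nu=N\quad(N\le2),\qquad\nu=N/4\quad(N\ge4).\tag{3.3}$$

Let $K$ be the centralizer of $\mathcal R$ in $G$. It is a crystallographic subgroup of $SO(V)$ containing $A$, so it is $A_4$ or $S_4$. It suffices to choose a $K\times\langle\mathcal R\rangle$-invariant configuration parallel to $V$ and add its images. On the O6-planes of involutions not conjugate to $\mathcal R$ we put the spinor representation, with one modification given below. Half-turns are traceless in every representation that we use.

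**The case $N\ge4$.** Let $\mathbf 8$ be the spin-$\frac32$ representation, regarded as a real representation of dimension eight. Its trace is $2$ on elements of order three. It is $0$ on the lifts of half-turns and quarter-turns.

The $K$-orbit of the O6-plane through the origin has one or two members, each invariant under $A$. Distribute $N/2$ copies of $\mathbf 8$ equally over them. This uses $4N$ branes and has total trace $N=4\nu$, so (3.2) holds.

It remains to check the elements $h$ of order four. The pairing of section 2.3 relates an involution $\rho$ to $\rho h^2$. Cancellation can fail only if $\mathcal R$ is paired with an involution $\mathcal R\theta$, $\theta\in V_4$, that is not conjugate to it. Take $\theta=\mathrm{diag}(-1,-1,1)$.

The group $A_4$ has no element of order four. In $\Delta(48)$ and $\Delta(96)$ we have $\mathcal R\theta=d^{-1}\mathcal Rd$ with $d=\mathrm{diag}(i,-i,1)$. Only $G=S_4$ needs a modification.

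In that case $\mathcal R\theta$ has a dihedral centralizer of order eight, and $N(\mathcal R\theta)$ is even by appendix A.3. Its O6-plane through the origin is invariant under $V_4$.

- If this plane is invariant under the whole centralizer, put $N(\mathcal R\theta)/2$ copies of $\mathbf 8$ on it.
- Otherwise put $N(\mathcal R\theta)/2$ copies of $\mathbb H$ on it and as many on its image. No quarter-turn preserves these stacks.

These are all the branes in this direction, and all charges in the order-four sectors now vanish. A Lefschetz solution therefore exists whenever $N\ge4$.

**The case $N\le2$.** Now (3.2) requires at most $4N$ eigenvalues of modulus one to sum to $4N$. Every stack parallel to $V$ must then be $g$-invariant, with $\gamma(\tilde g)=1$. This holds for every $g\in A$ of order three, so every such stack is $A$-invariant.

No stack can contain a point fixed by $A$. If it did, the binary tetrahedral group at that point would act trivially, because it is generated by its elements of order three. This contradicts $\gamma(-1)=-1$. A Lefschetz solution thus requires

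$$\text{an }A\text{-invariant torus parallel to }V\text{ that contains no }A\text{-fixed point.}\tag{3.4}$$

Appendix A.2 shows that (3.4) holds exactly when $\Lambda$ is not invariant under the octahedral group. This proves the non-existence part of the main result.

Conversely, suppose that (3.4) holds for a torus $L$. Then $\Lambda$ is not octahedral, so $K=A$. The group $S_L$ is cubic and has no subgroup $A_4$. Appendix B gives a two-dimensional complex representation of $\tilde S_L$, with trace $2$ on lifts of order three and trace $0$ on half-turns.

Take $N$ copies of this stack together with their $\Omega\mathcal R$ images. These are $4N$ branes with total trace $4N$, so (3.2) holds. No element of order four preserves $V$, so the pairings on the even tori are unaffected. This completes the derivation of the main result.

As an example, extend the $\mathbb Z_2\times\mathbb Z_2$ orbifold on the $D_6$ lattice to $A_4$ by permuting the three planes. The **CCC** involution has $N=4$. With all stacks at the origin it gives a model with gauge group $U(4)\times Sp(4)$. The **DDD** involution has $N=2$ and admits no Lefschetz solution.

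### 3.4 An $A_4$ model without a solution at angles

In the following exceptional model, D6-branes at other angles do not help either. Let $T^6=(\mathbb C/\Lambda_u)^3$, with

$$\Lambda_u=\{\tfrac12(r+is\sqrt u):r,s\in\mathbb Z,\ r\equiv s\bmod2\},\qquad0<u<2.$$

Let $G=A_4$ be generated by the even sign changes and the cyclic permutation $g$, and let $\mathcal R$ be complex conjugation. Each of the four involutions has one O6-plane. We show that *no configuration of flat calibrated D6-branes cancels the tadpoles*.

For a brane $L$, put $X=\int_Ldx_1dx_2dx_3$ with $x=\mathrm{Re}\,z$, and $Y=(\mathrm{Vol}\,L-X)/u$. Both are homological invariants, and (2.2) gives

$$\sum_aN_aX_a=4,\qquad\sum_aN_aY_a=12.$$

Pair (2.5) for $g$ with $dx_1$ and take the real part. Choose $g$ rather than $g^{-1}$ so that the result is $4$, and let $Q$ be the contribution of one $G$-orbit of stacks. It is enough to prove

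$$4Q\le\sum_{\text{orbit}}N_a(X_a+Y_a),\tag{3.5}$$

with strict inequality unless the orbit is parallel to $V$. Some orbit has $Y\ne0$, so summing (3.5) then gives the contradiction $16<16$.

**Orbits with no $g$-invariant member.** These have $Q=0$. The angles $\varphi_j$ between $L$ and $V$ sum to zero, so $X=\mathrm{Vol}\,L\prod_j\cos\varphi_j\ge-\frac18\mathrm{Vol}\,L$. For a brane not parallel to $V$ we get $X+Y\ge(1-u/9)Y>0$.

Every other orbit has $m=4$ or $m=1$ members, of which exactly one is $g$-invariant. Its direction is $\mathbb Rp(1,1,1)\oplus qV_\perp$, where $V_\perp\subset V$ is orthogonal to $(1,1,1)$. Here $p$ and $q=\frac12(r+is\sqrt u)$ are primitive in $\Lambda_u$, and $pq^2>0$.

We may assume that $g$ has fixed circles on this brane, since otherwise $Q=0$. Each has class $p$. Their number is $\kappa=3$ if the lattice of the brane is hexagonal, and $\kappa=1$ if it is rhombohedral. In both cases $\mathrm{Vol}\,L=\kappa|p||q|^2$.

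**The case $s=0$.** The brane is parallel to $V$, and $X+Y=\kappa=1$. For $m=4$ we use $Q\le N_a$. For $m=1$ the brane contains an $A$-fixed point, by appendix A.2. The spinorial irreducible representations of the binary tetrahedral group have dimension two, with traces $-1,-\omega,-\bar\omega$ on $\tilde g$. Thus $Q\le N_a/4$, and (3.5) holds.

**The case $r=0$.** Here $p=-1$, $X=0$, $Y=\kappa$ and $m=4$. Cube roots of unity have real part at least $-\frac12$, so $Q\le\kappa N_a/2$ and (3.5) is strict.

**The case $rs\ne0$.** Put $\tau=us^2/r^2$. Then

$$Q\le N_a\kappa|p|\frac{|1-\tau|}{1+\tau},\qquad X+Y=\frac{\kappa|p|\,D}{4(1+\tau)},$$

$$D=r^2(1-\tau)+s^2(3+\tau)=r^2+s^2(3+\tau-u).$$

We need $mD>16|1-\tau|$. For $m=4$ there are three possibilities, and the inequality holds in each:

- If $\tau\le1$, then $D\ge4$.
- If $\tau>1$ and $|s|=1$, then $|r|=1$, $\tau=u<2$ and $D=4$.
- If $\tau>1$ and $|s|\ge2$, then $D>4(1+\tau)$.

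For $m=1$ the direction is $A$-invariant, so $p$ is parallel to $q$ and $\tau=3$. Then $s^2>\frac32r^2$ and $r\equiv s\bmod2$ force $|s|\ge3$. This gives $D>36>32$, and (3.5) is established.

## 4 Conclusion

We have expressed the twisted RR tadpoles of Type IIA toroidal orientifolds as the relations (2.5) among one-cycles. Crosscap charges cancel in pairs, except on tori whose stabilizer is $\mathbb Z_3$. The representation (3.1) then solves every model with Abelian point group, on any lattice and with any roto-translations.

The Lefschetz count of [10] is sufficient in the non-Abelian case too, apart from four point groups on the seven families of lattices in appendix A.1. In one exceptional model, over an open range of the complex structure, there is no supersymmetric solution with flat D6-branes at any angles.

We have not treated discrete torsion, $B$-fields or exotic O6-planes. Torsion K-theory charges were tested only through probe branes, and only for the solutions of section 3.1. Whether branes at angles complete the other exceptional models remains open.

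## Appendix A Lattices with tetrahedral symmetry

### A.1 Classification

Up to scale, the $A$-invariant lattices in $\mathbb R^3$ are the three cubic Bravais lattices

$$\mathsf P=\mathbb Z^3,\qquad\mathsf F=\{x\in\mathsf P:x_1+x_2+x_3\text{ even}\},\qquad\mathsf I=\mathsf P\cup\big(\mathsf P+\tfrac12(1,1,1)\big).$$

Comparing covolumes gives the invariant lattices that lie strictly between $2M$ and $M$:

| $M$ | Index 2 | Index 4 |
|---|---|---|
| $\mathsf P$ | $\mathsf F$ | $2\mathsf I$ |
| $\mathsf F$ | none | $2\mathsf P$ |
| $\mathsf I$ | $\mathsf P$ | none |

*Table 2: Invariant sublattices of $M$ containing $2M$.*

Write $z=ax+iby$, with $x,y\in\mathbb R^3$ and scales $a,b>0$. Let $M_\pm=\frac12(1\pm\mathcal R)\Lambda$ be the projections of $\Lambda$, so that $2M_\pm\subset\Lambda_\pm\subset M_\pm$. The lattice $\Lambda$ is specified by an $A$-isomorphism $M_-/\Lambda_-\to M_+/\Lambda_+$. By (2.1) these groups have order $8/N$.

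For $N=2$, each pair $(M_\pm,\Lambda_\pm)$ is $(\mathsf F,2\mathsf P)$ or $(\mathsf P,2\mathsf I)$. The inclusion $\mathsf F\subset\mathsf P$ identifies both quotients with the irreducible module $\mathbf 2$ over $\mathbb F_2$. Its automorphisms are the powers of the cyclic permutation $g$.

For $N=1$ we have $\Lambda_\pm=2M_\pm$. By Table 2, $\mathsf P/2\mathsf P=\mathbf1\oplus\mathbf2$, while $\mathsf F/2\mathsf F$ and $\mathsf I/2\mathsf I$ are non-split extensions with submodules $\mathbf1$ and $\mathbf2$ respectively. The three modules are inequivalent, so $M_+=M_-$.

The automorphisms of $\mathsf P/2\mathsf P$ are again the powers of $g$. The other two modules have only the identity, since for any other automorphism $f$ the kernel and image of $f-1$ would split the extension.

Thus, for $N\le2$,

$$\Lambda=\{(x,y)\in M_+\oplus M_-:\ x-g^ky\in\Lambda_++\Lambda_-\},\qquad k=0,1,2,\tag{A.1}$$

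where $k=0$ if $N=1$ and $M_\pm\ne\mathsf P$. An element of the octahedral group that inverts $g$ sends $k$ to $-k$. Hence $\Lambda$ is octahedral exactly when $k=0$. This gives the seven exceptional families, three with $N=1$ and four with $N=2$.

### A.2 Invariant tori

The torus parallel to $V$ at height $y$ is $A$-invariant when $(1-s)y\in M_-$ for all $s\in A$.

Let $k=0$. The point $(y,y)$ is fixed by $A$ provided that also $(1-s)y\in M_+$. This is automatic unless $M_-=\mathsf P$ and $M_+=\mathsf F$. In that case we may take $y=0$ or $y=\frac12(1,1,1)$, and again $(1-s)y\in\mathsf F$. Every invariant torus therefore contains an $A$-fixed point.

Let $k\ne0$. The torus at $y=\frac12(1,1,1)$ is invariant, and the fixed circle of $g$ on it is $x=t(1,1,1)$. A point of this circle is fixed by $\mathrm{diag}(1,-1,-1)$ only if

$$(0,2t,2t)-g^k(0,1,1)\in\Lambda_++\Lambda_-\subset2\mathsf I.$$

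The last two coordinates of this vector differ by $\pm1$, whereas all coordinates of a vector in $2\mathsf I$ have equal parity. There is no $A$-fixed point, so (3.4) holds.

### A.3 The number $N(\mathcal R\theta)$

Let $N\ge4$ and $\theta=\mathrm{diag}(-1,-1,1)$. The pair $(M_+,\Lambda_+)$ is one of $(\mathsf P,\mathsf P)$, $(\mathsf I,\mathsf I)$, $(\mathsf I,\mathsf P)$, $(\mathsf F,\mathsf F)$ and $(\mathsf P,\mathsf F)$.

The projection of $(1-\mathcal R\theta)\Lambda$ to $V$ is $(1-\theta)M_+$. It is spanned by $2e_1,2e_2$ if $M_+$ is $\mathsf P$ or $\mathsf F$, and by $e_1\pm e_2$ if $M_+=\mathsf I$.

Take the vector $e_1$ in the first three cases and $e_1+e_2$ in the last two. It lies in $\Lambda$, is odd under $\mathcal R\theta$, and does not lie in $(1-\mathcal R\theta)\Lambda$. By (2.1), $N(\mathcal R\theta)$ is even.

## Appendix B Cubic space groups

We use the following facts from [19].

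- The orientation-preserving cubic space groups with no subgroup $A_4$ are $P2_13$, $I2_13$, $P4_332$, $P4_132$ and $I4_132$. Their rotations have order two or three.
- The group $P2_13$ has no subgroup of index two. It contains the torsion-free group $P2_12_12_1$ with index three.
- The group $P2_13$ is normal in $I4_132$, with quotient $\mathbb Z_2\times\mathbb Z_2$. The intermediate groups are the other three in the list, and each contains a half-turn.

The orientable three-manifold $\mathbb R^3/P2_12_12_1$ is spin, so the spin cover splits over $P2_12_12_1$. Restriction to a subgroup of odd index is injective on $H^2(\,\cdot\,,\mathbb Z_2)$, so the cover also splits over $P2_13$. This splitting is unique, because $P2_13$ has no subgroup of index two. Its image is therefore normal in the spin cover of $I4_132$.

The quotient by this image is a central extension of $\mathbb Z_2\times\mathbb Z_2$ by $\{\pm1\}$. Every element other than $\pm1$ is the image of a lifted half-turn, and so squares to $-1$. The quotient is thus the quaternion group $Q_8$. Threefold rotations lie in $P2_13$, and their lifts of order three map to $1$.

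The action of $Q_8$ on $\mathbb H$ now gives (2.6) for all five groups. Its action on $\mathbb C^2$ gives the representation used in section 3.3.2.

## Appendix C One-loop amplitudes in a twisted sector

Consider in flat space the crosscap (2.4) and a stack on $L$. Put $\alpha=2\pi v$ with $0<v<\frac12$, and $\chi=\mathrm{tr}\,\gamma(\tilde h^2)$. Define

$$f_j(v|\tau)=\frac{\vartheta_j(0|\tau)^2\,\vartheta_j(v|\tau)^2}{\eta(\tau)^6\,\vartheta_1(v|\tau)^2}.$$

Up to a common factor, the RR exchange in the $h^2$-twisted sector is given by

$$\begin{aligned}
\mathcal A&=|\chi|^2\int\frac{dt}{t^{7/2}}\,f_4(2v|it),\\
\mathcal M&=-\mathrm{Re}\,\chi\int\frac{dt}{t^{7/2}}\,f_2(v|it+\tfrac12),\\
\mathcal K&=2^{3/2}\int\frac{dt}{t^{7/2}}\,f_4(2v|2it).
\end{aligned}\tag{C.1}$$

The power of $t$ includes the five fixed directions that carry momentum. In $\mathcal A$ and $\mathcal M$, the sine factors from the two rotated planes cancel against the zero-mode trace over the rotated Neumann plane. The operator $\Omega\mathcal R_L$ acts as $-1$ on the massless open-string level. The Chan-Paton factor in $\mathcal M$ is $\mathrm{tr}\,\gamma(\sigma)^{-2}=\bar\chi$, and we have averaged over $\sigma$ and $\sigma^{-1}$.

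In $\mathcal K$ the closed-string momenta give a relative factor $2^{5/2}$. The other five directions give $|\det(1-\sigma)|^{-1}=(8\sin^22\pi v)^{-1}$, and the oscillators give $4\sin^22\pi v$. The product is $2^{3/2}$.

As $t\to0$, Poisson resummation gives

$$\vartheta_1(v|it)\simeq\vartheta_4(v|it)\simeq t^{-1/2}e^{-\pi(v-1/2)^2/t}\quad(0<v<1),$$

$$\vartheta_2(v|it)\simeq t^{-1/2}e^{-\pi v^2/t}\quad(|v|<\tfrac12),\qquad\frac{\vartheta_4(0|it)}{\eta(it)^3}\simeq2t.$$

For the Möbius strip we also use $2\pi\eta^3=\partial_v\vartheta_1(0)$ and the identity

$$\vartheta_j(v|\tau+\tfrac12)=\frac{e^{i\pi/8}}{\sqrt2}\Big[\vartheta_j(v+\tfrac14|\tau)+\vartheta_j(v-\tfrac14|\tau)\Big],\qquad j=1,2,$$

which follows term by term from the theta series. At $\tau=it+\frac12$ these give $\vartheta_2(v)/\vartheta_1(v)\to1$ and $\vartheta_2(0)/\eta^3\simeq4t$.

The three functions in (C.1) therefore behave as $4t^2$, $16t^2$ and $16t^2$, independently of $v$. Substituting $t=1/(2l)$, $1/(8l)$ and $1/(4l)$ respectively, we find the divergence

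$$4\sqrt2\,\big(|\chi|^2-8\,\mathrm{Re}\,\chi+16\big)\int^\infty\frac{dl}{\sqrt l}=4\sqrt2\,|\chi-4|^2\int^\infty\frac{dl}{\sqrt l}.$$

The factor $l^{-1/2}$ is the momentum integral along the direction of $\Sigma$ transverse to $C$. The coefficient is the squared norm of the massless source, which gives the crosscap coupling used in section 2.2.
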